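\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,d}

\title{\Large\bfseries An Elementary Proof for Delegation without Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who has no prior over the state delegates to an upward-biased agent. He et al.\ (2026) show that she minimizes worst-case regret by offering a default action and, beyond a gap, a random interval, and that no stochastic mechanism does better. We give a short, self-contained proof of their theorem. We build an optimal rule from two independent draws: a cap, and a gap whose width is obtained from a stopped product of uniform random variables. The gap changes every expected quadratic payoff by an explicit term, so regret is computed by a single integral. The matching lower bound comes from chaining incentive constraints.
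\end{abstract}

\section{Introduction}\label{sec:intro}

An organization that leaves a decision to a better-informed member must still decide which options he may use. A hospital board, for instance, may let a department head choose the size of a new unit, knowing that he understands demand and also that he likes large units. If the board cannot attach probabilities to the possible levels of demand, it can judge a rule by the loss that the rule permits in the least favorable case.

\citet{he2026} solve this problem for quadratic losses and a constant bias. Their optimal rule always offers the same low action, forbids the actions just above it, and may add an interval of higher actions with random endpoints. The rule is optimal even among all incentive-compatible stochastic mechanisms.

Their proof has two parts. The first finds the optimal mean and variance of the action, using the envelope theorem and a least favorable prior. The second, which is the harder one, finds a lottery over sets with these moments. The distribution of the floor is defined by a delay differential equation, which is followed until its density vanishes. The distribution of the ceiling is defined as a residual. A further argument shows that their total mass is below one. The two distributions are then coupled, and the induced moments are differentiated and matched region by region.

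We prove the same theorem by writing down a rule and computing its regret. The main idea is to treat the gap separately from the cap. We exhibit a random gap under which, for every quadratic payoff, the expected payoff is that of unrestricted choice plus a term that does not depend on the agent's ideal action. An independent cap can then be imposed on top of the gap. Both ingredients are explicit random variables, so there is no equation to solve, no mass to bound, and no coupling to construct. For the lower bound, we apply one algebraic identity along a chain of incentive constraints. This needs neither a characterization of incentive compatibility nor a prior.

\paragraph{Related Literature.}
The model goes back to \citet{holmstrom1984} and \citet{melumad1991}, and \citet{kovac2009} study stochastic mechanisms in it under a known prior. Theorem~\ref{thm:main}, including the value of the default, is due to \citet{he2026}; only the proof is new. Their paper subsumes \citet{mcgovern2026}, who solve the mechanism design problem by a saddle-point argument. \citet{he2026} also give a second implementation, designed for state-dependent bias, as a weak limit of sets generated by random reflections. That construction attains the optimal value but is not shown to yield a single interval.

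We borrow three ideas. First, our cap distribution is, up to a shift and the point of truncation, the one that \citet{jia2026} finds optimal when the mean of the state is known. He shows that it makes the principal's payoff affine in the state over a range of states. Its survival function is also the slope of the optimal mean action in \citet{he2026}. Second, our lower bound starts from an observation in \citet{he2026} and \citet{mcgovern2026}: one type of the agent ranks lotteries exactly as the principal does in the highest state. The chain that follows is a discrete Gr\"onwall argument, whose geometric weights play the role of their exponential prior. Third, on a logarithmic scale our gap is drawn by waiting for the first long spacing in a Poisson process, the stopping rule of the pedestrian-crossing problem \citep{tanner1951}. To our knowledge, its use in delegation and the identity in Lemma~\ref{lem:gap} are new. The proofs invoke no result from any of these papers.

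\paragraph{Organization.}
Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the theorem, the lower bound, and the rule that attains it. Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

We use the model and notation of \citet{he2026}.

\paragraph{Environment.}
The agent alone observes a state $\theta\in[0,1]$. An action $a\in\R$ gives the principal a loss, or \emph{regret}, of $(a-\theta)^2$ and gives the agent a loss of $(a-\theta-b)^2$. The bias $b\in(0,1)$ is known, and there are no transfers.

\paragraph{Delegation.}
A random delegation rule $\Psi$ is a probability distribution over nonempty compact sets $D\subset\R$. The agent sees $D$ and picks its point $a_D(\theta)$ nearest to $\theta+b$, taking the lower one in a tie. Regret at state $\theta$ is $R(\Psi,\theta)=\E_\Psi[(a_D(\theta)-\theta)^2]$.

\paragraph{Mechanisms.}
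A stochastic mechanism $M$ is a Borel kernel assigning to each report $\theta$ a lottery $M_\theta$ over actions with finite second moment. It is incentive compatible, written $M\in\cM$, if
\[
\int(a-\theta-b)^2\dd M_\theta(a)\le\int(a-\theta-b)^2\dd M_{\hat\theta}(a)
\qquad\text{for all }\theta,\hat\theta\in[0,1].
\]
Its regret at state $\theta$ is $R(M,\theta)=\int(a-\theta)^2\dd M_\theta(a)$.

\paragraph{Robust Design.}
The principal guards against every distribution of the state. Point masses are among them, so her two problems have values
\[
V_D=\inf_{\Psi}\sup_{\theta\in[0,1]}R(\Psi,\theta),
\qquad
V^*=\inf_{M\in\cM}\sup_{\theta\in[0,1]}R(M,\theta).
\]
A rule with finite worst-case regret defines a mechanism, with $M_\theta$ the law of $a_D(\theta)$.\footnote{Sets carry the Hausdorff metric. The map $(D,\theta)\mapsto a_D(\theta)$ is lower semicontinuous and hence Borel.} This mechanism is incentive compatible, since type $\theta$ could have picked $a_D(\hat\theta)$ from each realized set. Therefore $V^*\le V_D$.

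\section{Optimal Random Delegation}\label{sec:main}

Throughout, let
\[
\alpha=e^{1-1/b}\in(0,1),\qquad a_0=b\,(1-\alpha/2)\in(0,b).
\]

\begin{thm}[\citealp{he2026}]\label{thm:main}
For every $b\in(0,1)$,
\[
V_D=V^*=a_0^2<\min\{b^2,1/4\}.
\]
This value is attained by a random delegation rule $\Psi^*$ under which, almost surely,
\[
D=\{a_0\}\qquad\text{or}\qquad
D=\{a_0\}\cup[\underline a,\bar a]\ \text{ with }\ 2b-a_0\le\underline a\le\bar a .
\]
\end{thm}

As in the original, the interval may be a single point. The theorem follows from Propositions~\ref{prop:lower} and~\ref{prop:upper} below, which are independent of each other.

\subsection{Stochastic Mechanisms}

\begin{prop}[Lower bound]\label{prop:lower}
Every $M\in\cM$ satisfies
\[
\sup_{\theta\in[0,1]}R(M,\theta)\ \ge\ a_0^2+\int(a-a_0)^2\dd M_0(a).
\]
\end{prop}

The ideal action of a type slightly below $\theta$ lies between the principal's and the agent's ideal actions at $\theta$. His loss from reporting $\theta$ is therefore a weighted average of their two losses, less a constant. A regret guarantee thus carries a bound on the agent's loss from each type to the types just below. We start at type $1-b$, whose ideal action is the principal's at state $1$, and descend to type $0$. There the lottery must be close enough to both $0$ and $b$, which limits how small the guarantee can be.

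\subsection{Implementation by Random Delegation}

Let $U_0,U_1,U_2,\dots$ be independent and uniform on $(0,1)$.

\paragraph{The gap.}
Start from the distance between the default and the lowest type's ideal action. Divide it by successive uniform draws, and stop after the first division that at least doubles it:
\begin{equation}\label{eq:floor}
X_0=b-a_0,\qquad X_n=X_{n-1}/U_n,\qquad N=\min\{n\ge1:U_n\le1/2\}.
\end{equation}
Since $\Pr(N>n)=2^{-n}$, the procedure stops almost surely. The floor is $\underline a=a_0+X_N$. Because $X_N\ge2X_0$, it satisfies $\underline a\ge2b-a_0$.

Facing $\{a_0\}\cup[\underline a,\infty)$, an agent with ideal action $t$ would choose
\[
g(t)=
\begin{cases}
a_0,& t\le(a_0+\underline a)/2,\\
\max\{\underline a,t\},& t>(a_0+\underline a)/2.
\end{cases}
\]

\begin{lem}[Random gap]\label{lem:gap}
For every $t\ge b$ and every polynomial $\phi$ of degree at most two,
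\[
\E\bigl[\phi(g(t))\bigr]=\phi(t)+\phi(a_0)-\phi(b).
\]
\end{lem}

In particular, $\E[g(t)]=t-(b-a_0)$. The gap lowers every type's average action by the same amount, although in each realization it pushes some types down and others up.

\paragraph{The cap.}
Let $C$ be the point of $[b,1]$ nearest to $1+b\log(2U_0)$. It is independent of the floor, and
\begin{equation}\label{eq:cap}
\Pr(C>z)=1-\tfrac12e^{(z-1)/b}\qquad\text{for }b\le z<1.
\end{equation}

\paragraph{The rule.}
Under $\Psi^*$, the principal offers
\begin{equation}\label{eq:rule}
D=
\begin{cases}
\{a_0\},& C\le(a_0+\underline a)/2,\\
\{a_0\}\cup\bigl[\underline a,\max\{\underline a,C\}\bigr],& C>(a_0+\underline a)/2.
\end{cases}
\end{equation}
In words, she takes the set $\{a_0\}\cup[\underline a,\infty)$ and deletes everything above the choice of an agent with ideal action $C$.

\begin{prop}[Implementation]\label{prop:upper}
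For every $\theta\in[0,1]$,
\[
R(\Psi^*,\theta)=a_0^2-(1-\theta)\max\{\theta+b-1,0\}\le a_0^2 .
\]
\end{prop}

The two draws have separate roles. The cap alone, that is, the set $[b,C]$, would give regret $b^2-2(b-a_0)\theta$ on $[0,1-b]$. By Lemma~\ref{lem:gap}, the gap adds $(a_0-\theta)^2-(b-\theta)^2$. This term is also affine in $\theta$ and has the opposite slope, and the sum is $a_0^2$.

\section{Conclusion}\label{sec:conclusion}

An optimal prior-free rule can be obtained by combining a random gap with an independent random cap. The gap does not depend on the details of the objective, since Lemma~\ref{lem:gap} uses only $a_0<b$. Combined as in \eqref{eq:rule} with any independent bounded cap $C\ge b$, it yields the mean action $a_0+\int_0^\theta\Pr(C>b+x)\dd x$. A default and one random interval can therefore deliver any concave mean schedule that starts below $b$ and has slope between zero and one.

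\appendix

\section{Appendix: The Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $V=\sup_\theta R(M,\theta)$, which we may assume finite, and let $\ell(\theta)=\int(a-\theta-b)^2\dd M_\theta(a)$ be the agent's truthful loss. For $p\in(0,1)$, integrate the identity
\[
(a-\theta-b+pb)^2=(1-p)(a-\theta-b)^2+p(a-\theta)^2-p(1-p)b^2
\]
against $M_\theta$ to obtain
\begin{equation}\label{eq:mix}
\int(a-\theta-b+pb)^2\dd M_\theta(a)\le(1-p)\ell(\theta)+pV-p(1-p)b^2 .
\end{equation}
If $\theta\ge pb$, the left side is the loss of type $\theta-pb$ from reporting $\theta$, so it is at least $\ell(\theta-pb)$. Adding $(1-p)b^2-V$ to both sides gives
\begin{equation}\label{eq:step}
\ell(\theta-pb)-V+(1-p)b^2\le(1-p)\bigl[\ell(\theta)-V+(1-p)b^2\bigr].
\end{equation}
Type $1-b$ can report $1$, so $\ell(1-b)\le\int(a-1)^2\dd M_1(a)\le V$. Take $p=(1-b)/(nb)$ for a large integer $n$, and apply \eqref{eq:step} at $\theta=pb,2pb,\dots,npb=1-b$. This yields
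\[
\ell(0)-V+(1-p)b^2\le(1-p)^{n+1}b^2 .
\]
As $n\to\infty$, we have $p\to0$ and $(1-p)^{n+1}\to\alpha$. Hence $\ell(0)\le V-(1-\alpha)b^2$.

Now use \eqref{eq:mix} once more, with $\theta=0$ and $p=\alpha/2$, so that $(1-p)b=a_0$:
\[
\int(a-a_0)^2\dd M_0(a)
\le(1-p)\bigl[V-(1-2p)b^2\bigr]+pV-p(1-p)b^2
=V-a_0^2.\qedhere
\]
\end{proof}

\section{Appendix: The Random Delegation Rule}

\subsection{The gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The claim is linear in $\phi$ and holds for constants, so it suffices to take $\phi(a)=(a-a_0)^k$ with $k\in\{1,2\}$. Put $s=t-a_0\ge X_0$ and $h(x)=\max\{s^k-x^k,0\}$. We must show that $\E[\phi(g(t))]=h(X_0)$. Checking the cases $X_N\le s$, $s<X_N<2s$, and $X_N\ge2s$ gives
\begin{equation}\label{eq:split}
\phi(g(t))=h(X_N)+X_N^k\,\one\{X_N<2s\}.
\end{equation}

Consider a single division. Fix $x>0$ and let $Y=x/U$ with $U$ uniform on $(0,1)$, so that $\Pr(Y>z)=x/z$ for $z\ge x$. If $x<s$, then
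\begin{align*}
h(x)-\E[h(Y)]&=\E\bigl[\min\{Y,s\}^k\bigr]-x^k=k\int_x^s xz^{k-2}\dd z,\\
\E\bigl[Y^k\,\one\{2x\le Y<2s\}\bigr]&=\int_{2x}^{2s}xy^{k-2}\dd y=2^{k-1}\int_x^s xz^{k-2}\dd z.
\end{align*}
These are equal, because $k=2^{k-1}$ for $k\in\{1,2\}$. If $x\ge s$, both left sides are zero. Thus, for every $x>0$,
\begin{equation}\label{eq:onestep}
h(x)=\E\bigl[h(Y)+Y^k\,\one\{2x\le Y<2s\}\bigr].
\end{equation}

The variable $X_{n-1}$ and the event $\{N>n-1\}$ are determined by $U_1,\dots,U_{n-1}$. On that event, $X_n\ge2X_{n-1}$ holds exactly when $N=n$. Applying \eqref{eq:onestep} conditionally with $x=X_{n-1}$ and $Y=X_n$, and then using \eqref{eq:split}, we get
\[
\E\bigl[h(X_{n-1})\,\one\{N>n-1\}\bigr]
=\E\bigl[h(X_n)\,\one\{N>n\}\bigr]+\E\bigl[\phi(g(t))\,\one\{N=n\}\bigr].
\]
Sum over $n\ge1$. The sum telescopes, and $0\le\E[h(X_n)\,\one\{N>n\}]\le s^k2^{-n}\to0$. Hence $h(X_0)=\E[\phi(g(t))]$.
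\end{proof}

\subsection{Regret}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\theta$ and let $T=\min\{\theta+b,C\}$. We first check that $a_D(\theta)=g(T)$. If $T\le(a_0+\underline a)/2$, then either only $a_0$ is offered or $a_0$ is the agent's lowest best action. If $T>(a_0+\underline a)/2$, then the interval is offered, the agent strictly prefers its floor to $a_0$, and its point nearest to $\theta+b$ is $\max\{\underline a,T\}$.

Since $T\ge b$ is independent of $\underline a$, we can apply Lemma~\ref{lem:gap} conditionally on $T$, with $\phi(a)=(a-\theta)^2$. Writing $w=\min\{\theta+b,1\}$, we obtain
\begin{align*}
R(\Psi^*,\theta)
&=(a_0-\theta)^2+\E\bigl[(T-\theta)^2-(b-\theta)^2\bigr]\\
&=(a_0-\theta)^2+\int_b^w2(z-\theta)\Pr(C>z)\dd z .
\end{align*}
By \eqref{eq:cap}, the integrand has antiderivative $A(z)=(z-\theta)^2+b(\theta+b-z)e^{(z-1)/b}$. At the lower limit, using $\alpha b=2(b-a_0)$,
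\[
A(b)=(b-\theta)^2+\alpha b\theta=(a_0-\theta)^2+b^2-a_0^2 .
\]
Hence $R(\Psi^*,\theta)=a_0^2-b^2+A(w)$. If $\theta\le1-b$, then $A(w)=A(\theta+b)=b^2$. Otherwise, $A(w)=A(1)=b^2-(1-\theta)(\theta+b-1)$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give
\[
a_0^2\le V^*\le V_D\le\sup_\theta R(\Psi^*,\theta)\le a_0^2 ,
\]
so equality holds throughout and $\Psi^*$ is optimal. Its sets have the stated form by \eqref{eq:floor} and \eqref{eq:rule}. Finally, $0<a_0<b$, and $\alpha=e^{1-1/b}>2-1/b$ gives $a_0=b-\alpha b/2<1/2$.
\end{proof}

\begin{rmk}[Necessity of the default and the gap]
By Proposition~\ref{prop:lower}, every optimal rule has $a_D(0)=a_0$ almost surely. Its sets therefore contain $a_0$ and no action in $(a_0,2b-a_0)$, since type $0$ would strictly prefer such an action. This recovers Proposition~2 of \citet{he2026}.
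\end{rmk}

\begin{rmk}[Tie-breaking]
Each $X_n$ with $n\ge1$ is atomless, and hence so is $\underline a$. At any fixed state, a tie under $\Psi^*$ requires $\underline a=2(\theta+b)-a_0$ and so has probability zero. Moreover, every measurable tie-breaking convention turns a rule with finite worst-case regret into an incentive-compatible mechanism. The theorem therefore holds under every such convention.
\end{rmk}

\begin{thebibliography}{9}

\bibitem[He et~al.(2026)]{he2026}
He, W., F.~Li, J.~Li, T.~McGovern, J.~B. Napp, H.~Ye, and W.~Zheng (2026).
Delegation without priors. arXiv:2609.35156.

\bibitem[Holmstr\"om(1984)]{holmstrom1984}
Holmstr\"om, B. (1984).
On the theory of delegation.
In M.~Boyer and R.~Kihlstrom (eds.), \emph{Bayesian Models in Economic Theory}. North-Holland.

\bibitem[Jia(2026)]{jia2026}
Jia, Z. (2026).
Random cap: Optimal informationally robust delegation. arXiv:2608.19846.

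\bibitem[Kov\'a\v{c} and Mylovanov(2009)]{kovac2009}
Kov\'a\v{c}, E. and T.~Mylovanov (2009).
Stochastic mechanisms in settings without monetary transfers: The regular case.
\emph{Journal of Economic Theory} 144, 1373--1395.

\bibitem[McGovern et~al.(2026)]{mcgovern2026}
McGovern, T., J.~B. Napp, and W.~Zheng (2026).
Prior-free delegation. arXiv:2609.31529.

\bibitem[Melumad and Shibano(1991)]{melumad1991}
Melumad, N.~D. and T.~Shibano (1991).
Communication in settings with no transfers.
\emph{RAND Journal of Economics} 22, 173--198.

\bibitem[Tanner(1951)]{tanner1951}
Tanner, J.~C. (1951).
The delay to pedestrians crossing a road.
\emph{Biometrika} 38, 383--392.

\end{thebibliography}

\end{document}
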